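# 3D Ising Model on Dual BCC Lattice: Massless Fermions on Arbitrary Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Sign-factor of the 3d Ising model on the dual body centered cubic lattice leads to $SU(2)$ fermions hopping on a domain wall. A simplified scalar model is known to have no mass gap on one flat wall. We solve the full $SU(2)$ model on that wall. It is massless at exactly one point of its triangle of couplings, and massive in the fully packed limit. We then prove that the closing of the gap requires no periodicity and no restriction on the topology of the wall or on the $U(N)$ gauge field. If a cylinder of radius $R$ joins the two Ising phases, the gap is at most $\sqrt3\pi/4R$ at some point of the triangle. In particular, every wall between phases that contain arbitrarily large balls has a massless point. We also bound the number of light modes from below. Both bounds have the optimal order.

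## 1 Introduction

Polyakov's proposal [1] that the three-dimensional Ising model is a fermionic string requires a sign for every lattice surface, so that self-intersecting surfaces cancel [2,3]. Kavalov and Sedrakyan [4] expressed this Sign-factor through the $SU(2)$ transport of frames along the surface (see also [5]). The result is a model of fermions on a random Manhattan lattice (ML). Its $U(1)$ version on the regular square ML was solved in [6].

Ambjørn, Khachatryan and Sedrakyan [7] carried the construction to the dual body centered cubic (DBCC) lattice, where domain walls do not intersect themselves. They replaced the $SU(2)$ field by a $U(1)$ flux and chose one periodic wall. There they found a gapless linear spectrum in a limit of large hopping and small flux. The sequel [8] studied the integrability of another periodic ML. These calculations all use translation invariance, which the surfaces of the Ising model do not have.

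In this article we treat the full $SU(2)$ model and arbitrary surfaces. The couplings are a mass term and two hopping parameters, which up to scale form a triangle. We obtain the following results.

i) On the wall of [7] we find the exact $SU(2)$ spectrum. It has a single massless point, with a Dirac cone.

ii) On every surface, the massless points of the $SU(2)$ model lie in an explicit inner region of the triangle. The fully packed limit is always massive.

iii) On every surface and in every $U(N)$ field, the gap is at most $\sqrt3\pi/4R$ at some coupling, where $R\ge3$ is the radius of any cylinder joining the two phases. This is the main result.

iv) For a class of walls with one translation symmetry, the $SU(2)$ model has a massless point at uniform hopping.

v) Averaged over the couplings, the number of light modes is at least of the order given by a Dirac cone.

Several of the ideas are borrowed. Vafa and Witten [9] bounded Dirac eigenvalues, uniformly in the gauge field, by comparison with a topologically twisted operator. Bär [10] obtained the sharp continuum bound in terms of maps to a sphere. The winding of a determinant was used as an obstruction by Exel and Loring [11], and index theorems for Wilson fermions on tori are given in [12,13]. The simplest relative of our model is the honeycomb lattice with Kekulé couplings [14,15]. Its gapless point is protected by the topology of the surrounding loop of couplings [16,17]. What we add is an exact formula for the winding on an arbitrary ML, and the bounds that follow from it without a Brillouin zone or a continuum limit.

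## 2 The Model

The cells of the DBCC lattice are truncated octahedra, which we take with unit edges. Put a spin $\pm1$ on each cell, and let $\Sigma$ be the union of the faces between opposite spins. Three cells meet at an edge and four at a vertex. Hence $\Sigma$ is an embedded surface without boundary, with vertices of degree 3 or 4. We orient it by the normal pointing from $+$ to $-$. It may be infinite or disconnected, and its genus is arbitrary. All faces of the DBCC lattice are even, so its vertices can be coloured alternately black and white.

The sites of the ML are the midpoints of the edges of $\Sigma$. Each corner of a face is cut off by a straight link, of length at most $\sqrt3/2$. The links are directed counterclockwise around black vertices and clockwise around white ones. They divide $\Sigma$ into plaquettes $P$ of two kinds:

- vertex plaquettes, with $n_P=3$ or $4$ links;
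- face plaquettes, with $2n_P$ links of alternating direction, where $n_P=2$ or $3$.

A vertex plaquette has area at most $n_P/8$. The face plaquettes have areas $1/2$ and $9\sqrt3/8$. In all cases

$$|P|\le \tfrac{3\sqrt3}{8}\,n_P. \tag{1}$$

Give each link $j\to i$ a matrix $U_{ij}\in U(N)$ and a weight $\kappa_{ij}\in(0,1]$. Let $A$ have the elements $\kappa_{ij}U_{ij}$ on the links around black vertices, and $B$ on those around white vertices. Both are weighted permutations of the sites. Let $M$ be diagonal, with a scalar weight in $(0,1]$ at each site. The action is $\bar\psi H\psi$ with

$$H(\lambda)=mM-aA-bB,\qquad \lambda\in\Delta=\{m,a,b\ge0,\ m+a+b=1\}. \tag{2}$$

Up to normalization, the scalar models of [7] are of this form with $N=1$. The fully packed limit is $m=0$. We define the gap by the operator norm on square-summable fields,

$$g(\lambda)=\|H(\lambda)^{-1}\|^{-1}, \tag{3}$$

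with $g=0$ if $H$ is not invertible. It is continuous in $\lambda$. For periodic data, $g=0$ means that the Bloch determinant vanishes at a real momentum, which is the criterion used in [7].

On the three sides of $\Delta$ the model decouples. With $0\le x\le1$ we have $H=V[(1-x)-xX]$, where

| side | $V$ | $X$ | plaquettes |
|---|---|---|---|
| from $m=1$ to $a=1$ | $M$ | $M^{-1}A$ | black vertices |
| from $a=1$ to $b=1$ | $-A$ | $-A^{-1}B$ | faces |
| from $b=1$ to $m=1$ | $-B$ | $B^{-1}M$ | white vertices |

In each case $X$ is a direct sum of cyclic shifts $X_P$ of $n_P$ sites, and each shift runs *counterclockwise* around $P$. To see this for the faces, direct an edge from black to white. Both links leaving its midpoint lie in the face on its left, and $A^{-1}B$ advances by two edges around that face.

Let $W_P$ be the counterclockwise holonomy of $U$ around $P$, multiplied by $(-1)^{n_P}$ for a face plaquette. Then $H$ splits into finite blocks with

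$$\det H_P=\det V_P\,\det\big[(1-x)^{n_P}-c_P\,x^{n_P}W_P\big], \tag{4}$$

where $c_P>0$ depends only on the weights.

We now specify the $SU(2)$ model. All its weights equal 1, and its gauge field follows the frame prescription of [4,5]. The frame at a site consists of the black-to-white direction of the edge, the bisector of the two face normals, and their vector product. Along a link the frame makes three rotations:

1. about the first edge, until its normal is that of the face;
2. about this normal, through the interior angle of the corner;
3. about the second edge, into the frame of the new site.

We lift this path of rotations continuously to $SU(2)$, starting at 1, and call its end point $U_{ij}$. If $\Omega_i$ are lifts of the frames, then $\Omega_i^{-1}U_{ij}\Omega_j=\pm1$. So $H$ is gauge equivalent to two copies of a real scalar operator $h$.

Around a face, the rotations about the edges cancel. The interior angles add up to $2\pi(n_P-1)$, so the holonomy is $(-1)^{n_P-1}$. Around a vertex, the frames are, up to a fixed rotation, those of the simple closed curve that $\Sigma$ cuts on a small sphere. With its corners rounded, this curve is isotopic to a great circle, whose frame turns by $2\pi$. Hence

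$$W_P=-1\quad\text{for every plaquette}. \tag{5}$$

This is a Kasteleyn condition, in agreement with the correspondence between Kasteleyn signs and spin structures [18]. With the signs in (2), a fermion loop around a vertex has positive weight, as required in [6]. At $m=0$ on a finite surface, (4) gives $\det H=\prod_{\rm faces}(a^{n_P}+b^{n_P})^2$. The Sign-factor is thus $+1$, as it should be.

By (5), the eigenvalues of the unitary $X_P$ are at an angle at least $\pi/n_P$ from 1. Treating each term of (2) in turn as a perturbation of the other two, we obtain

$$g\ge\max\Big\{\sqrt{a^2+b^2-ab}-m,\ \sqrt{m^2+a^2-\sqrt2\,ma}-b,\ \sqrt{m^2+b^2-\sqrt2\,mb}-a\Big\}. \tag{6}$$

This proves ii). *At a massless point of the $SU(2)$ model on any surface, $m,a,b$ are the sides of a triangle whose opposite angles are at least $\pi/3,\pi/4,\pi/4$.* For uniform hopping $a=b=tm$ this means $1/\sqrt2\le t\le1$. Moreover $g\ge\sin(\pi/8)$ on $\partial\Delta$, and $g\ge1/2$ in the fully packed limit.

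Next we solve the model on the wall of [7], which is normal to $(1,1,0)$. Its ML has ten sites per cell, numbered $1,\dots,9,0$ as in Fig. 3 of [7]. The boundary of $\Delta$ is covered by (6), so we rescale to $m=1$ and take $a,b>0$. Let $z=e^{ip}$ and $w=e^{iq}$ be the Bloch factors of one cell along and across the rows of squares. Then $h=1-T$, with non-zero elements

$$\begin{array}{lllll}
T_{12}=b,&T_{14}=-a,&T_{21}=az,&T_{20}=-b/w,&T_{32}=a,\\
T_{34}=b,&T_{43}=a/z,&T_{45}=-b,&T_{53}=b,&T_{56}=a,\\
T_{67}=a,&T_{69}=-b,&T_{75}=-a,&T_{76}=b/z,&T_{87}=b,\\
T_{89}=a,&T_{98}=bz,&T_{90}=-a,&T_{01}=bw,&T_{08}=a.
\end{array}\tag{7}$$

Each vertex cycle $(1432)$, $(567)$, $(890)$, $(345)$, $(6987)$, $(120)$ contains one minus sign. So do the two squares, with links $12,14,32,34$ and $67,69,87,89$. Each hexagon contains two. Thus (5) holds, and since the wall is simply connected, this fixes the field up to gauge.

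The blocks of $h$ on $\{1,2,3,4\}$ and $\{6,7,8,9\}$ are not coupled to each other. For real $p$ their determinants are

$$D_1=|1-abz|^2+a^4,\qquad D_2=|1-abz|^2+b^4 .$$

Put $r=a^2+b^2$, and let $G$ denote the inverses of these blocks. The cofactors we need are

$$\begin{array}{llll}
D_1G_{34}=b-arz,&D_1G_{12}=b-ar/z,&D_1G_{32}=a,&D_1G_{14}=-a,\\
D_2G_{67}=a-brz,&D_2G_{89}=a-br/z,&D_2G_{87}=b,&D_2G_{69}=-b.
\end{array}$$

Eliminating the two blocks leaves the matrix $\begin{pmatrix}F&Q\\-\bar Q&\bar F\end{pmatrix}$ on the sites $5,0$, where

$$F=1+\frac{b^2(b-arz)}{D_1}+\frac{a^2(a-brz)}{D_2},\qquad Q=ab\Big(\frac{b}{wD_1}-\frac{a}{D_2}\Big). \tag{8}$$

Therefore

$$\det h=D_1D_2\big(|F|^2+|Q|^2\big). \tag{9}$$

The equation $Q=0$ requires $w=1$ and $(b-a)|1-abz|^2+b^5-a^5=0$, that is $a=b=t$. The imaginary part of $F$ is a non-zero multiple of $\sin p$, and $F>0$ at $z=-1$. Hence $z=1$, and $F=0$ becomes

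$$f(t)\equiv1-2t^2+2t^3+2t^4-4t^5=0. \tag{10}$$

Since $f'(t)=-t\,[(2t-1)^2(5t+3)+t+1]<0$, there is exactly one positive root $t_c$. It lies between $0.86$ and $0.87$. *The model is massless at $a=b=t_c$ and nowhere else.*

The excitation energies of the transfer matrix follow from $\det h=0$ at $w=e^{\pm\varepsilon}$. For $a=b=t$ we find

$$\cosh\varepsilon(p)=1+\frac{(\alpha-\beta\cos p)^2+\gamma^2\sin^2p}{2t^6}, \tag{11}$$

with $\alpha=1+2t^3+2t^4$, $\beta=2t^2+4t^5$ and $\gamma=4t^5$. The numerator decreases as a function of $\cos p$, because $\beta>\gamma$ and

$$\alpha\beta-\beta^2+\gamma^2=2t^2\big[(1+4t^3)(1-t^2)^2+t^4+4t^6\big]>0.$$

The mass is therefore $\varepsilon(0)=2\,{\rm arsinh}\,(|f(t)|/2t^3)$, which diverges as $t\to\infty$. At $t=t_c$ the spectrum is linear,

$$\varepsilon(p)=4t_c^2\,|p|+O(|p|^3). \tag{12}$$

This completes i).

## 3 Bound on the mass gap via the winding of the determinant

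We return to the general operator (2). Call a solid circular cylinder *admissible* if its two closed end discs are disjoint from $\Sigma$ and lie in opposite phases. Nothing is assumed about $\Sigma$ between the discs. In this section we prove iii) in the following form.

*If there is an admissible cylinder of radius $R\ge3$, then for every $N$, every gauge field and all weights,*

$$\min_{\lambda\in\Delta}g(\lambda)\le\eta,\qquad \eta=\frac{\sqrt3\,\pi}{4R}. \tag{13}$$

We will insert one quantum of flux along the cylinder. This changes the gap by at most $\eta$, but it forces a zero mode at some coupling.

We first compute the effect of a flux on the determinant. Let $u_{ij}$ be phases, equal to 1 on all but finitely many links. Write their counterclockwise holonomies as $e^{i\Phi_P}$, with real $\Phi_P$ of which only finitely many are non-zero. Let $H'$ be the operator (2) in the field $u_{ij}U_{ij}$. Since $H'-H$ has finite rank,

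$$\mathcal D(\lambda)=\det\big(H'(\lambda)H(\lambda)^{-1}\big)$$

is defined and continuous wherever $H$ is invertible, even on an infinite surface. It vanishes exactly when $H'$ has a zero mode. Assume that $H$ is invertible on $\partial\Delta$, and that

$$\text{no }W_P\text{ has an eigenvalue }e^{i\vartheta}\text{ with }|\vartheta|\le|\Phi_P|. \tag{14}$$

We claim that, with $\partial\Delta$ traversed in the order of the table,

$$\frac1{2\pi}\oint_{\partial\Delta}d\arg\mathcal D=\frac N{2\pi}\sum_P\Phi_P. \tag{15}$$

On each side, $\mathcal D$ is the finite product of the ratios $\det H'_P/\det H_P$. The factors $\det V_P$ in (4) do not depend on $x$. Write an eigenvalue of $W_P$ as $e^{i\vartheta}$ with $0<\vartheta<2\pi$. As $x$ goes from 0 to 1, the number $(1-x)^{n_P}-c_Px^{n_P}e^{i\vartheta}$ stays in the convex sector between $1$ and $e^{i(\vartheta-\pi)}$. Its argument thus changes by $\vartheta-\pi$.

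For $H'$, the angle $\vartheta$ is replaced by $\vartheta+\Phi_P$, which by (14) still lies in $(0,2\pi)$. Each of the $N$ eigenvalues therefore contributes $\Phi_P$. Every plaquette occurs on exactly one side, and (15) follows.

We now construct the flux. Displace the cylinder slightly, so that its axis meets no link and no edge of $\Sigma$. Let $\rho,\varphi$ be polar coordinates around the axis, which we direct from $+$ to $-$. Put $\theta=\pi(1-\rho/R)$ inside the cylinder and $\theta=0$ outside, and define

$$\zeta=\Big(\cos\frac\theta2,\ e^{i\varphi}\sin\frac\theta2\Big),\qquad \mathcal A=-i\,\zeta^\dagger d\zeta=\sin^2\frac\theta2\,d\varphi,\qquad u_{ij}=\exp\Big(-i\int_j^i\mathcal A\Big). \tag{16}$$

Because $\Sigma$ avoids the end discs, the unit vector $\zeta$ is continuous on $\Sigma$ away from the axis. By Stokes' theorem we may take

$$\Phi_P=\int_P\mathcal F,\qquad \mathcal F=\frac{\pi}{2R}\sin\frac{\pi\rho}{R}\;d\rho\wedge d\varphi, \tag{17}$$

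with $\mathcal F=0$ outside the cylinder. Points where the axis pierces $P$ only add multiples of $2\pi$ to the exponent of the holonomy.

The integral of $\mathcal F$ over a cross-section is $2\pi$. A generic segment parallel to the axis and joining the end discs crosses $\Sigma$ with total sign $+1$, since it runs from $+$ to $-$. Using also $\sin(\pi\rho/R)\le\pi\rho/R$ and (1), we get

$$\sum_P\Phi_P=2\pi,\qquad \frac{|\Phi_P|}{n_P}\le\frac{3\sqrt3\,\pi^2}{16R^2}\le\eta . \tag{18}$$

The last inequality holds because $R\ge3$.

To compare $H'$ with $H$, follow the vector $\exp(-i\int_j\mathcal A)\,\zeta$ along a link $j\to i$. Its line element is

$$\|d\zeta-\zeta\,\zeta^\dagger d\zeta\|^2=\tfrac14\big(d\theta^2+\sin^2\theta\,d\varphi^2\big)\le\Big(\frac{\pi}{2R}\Big)^2\big(d\rho^2+\rho^2d\varphi^2\big).$$

The link has length at most $\sqrt3/2$, so $\|u_{ij}\zeta_i-\zeta_j\|\le\eta$. Define the isometry $(J\psi)_i=\psi_i\otimes\zeta_i$. It intertwines the mass terms exactly. Since $A$ and $B$ are permutations with weights at most 1,

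$$\|(H\otimes1)J-JH'\|\le(a+b)\,\eta\le\eta . \tag{19}$$

In particular

$$\|H'\psi\|\ge(g-\eta)\|\psi\|. \tag{20}$$

We also need that *$g>\eta$ on $\partial\Delta$ implies (14)*. Suppose $W_P$ has an eigenvalue $e^{i\vartheta}$ with $|\vartheta|\le|\Phi_P|$. On the corresponding side choose $x$ with $(1-x)^{n_P}=c_Px^{n_P}$. By (4), replacing $X_P$ by $e^{-i\vartheta/n_P}X_P$ makes $H_P$ singular. The product $VX$ is $A$, $B$ or $-M$, so this replacement changes $H_P$ in norm by at most $|\vartheta|/n_P$. By (18), $g\le\eta$ at that point.

Now suppose that $g>\eta$ on all of $\Delta$. By (20), $\mathcal D$ is continuous and has no zero on $\Delta$, so its winding number along $\partial\Delta$ is zero. But (14) holds, and (15) and (18) give the winding number $N$. This contradiction proves (13).

If each phase contains a ball of radius larger than $R$, the cylinder of radius $R$ between their centres is admissible. Letting $R$ grow, we arrive at the following statement.

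*If both phases contain arbitrarily large balls, then in every gauge field $g(\lambda)=0$ for some $\lambda\in\Delta$.*

This covers every wall that separates two half-spaces, whatever its overhangs and handles. For the $SU(2)$ model the point lies in the region given by (6). The solution (9) shows that it can be the only massless point, so no critical line exists in general.

## 4 Uniform hopping and the number of light modes

We first prove iv). *Let $\Sigma$ lie between two parallel planes, with opposite spins beyond them. Suppose that the spins are invariant under a lattice translation $\tau$ which exchanges black and white vertices. Then the $SU(2)$ model is massless at $a=b=tm$ for some $t\in[1/\sqrt2,1]$.*

The translations between nearest BCC sites exchange the colours. For example, in units of the cubic cell, $(\frac12,\frac12,\frac12)$ moves the vertex $(0,-\frac14,-\frac12)$ along three edges to $(\frac12,\frac14,0)$.

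We work with the scalar operator $h$, so that $N=1$. Suppose that $g>0$ on the median $a=b$, which cuts $\Delta$ into two halves $\Delta_\pm$. By (6) and compactness, $g>\eta$ on $\partial\Delta_+\cup\partial\Delta_-$ for a wide enough cylinder normal to the planes. By (20), $\mathcal D$ has winding numbers $\nu_\pm$ around the two halves. By (15), $\nu_++\nu_-=1$.

Slide the cylinder to its image under $\tau$, keeping its axis away from the sites. The phases $u_{ij}$ vary continuously, because the integral in (16) jumps by $2\pi$ when the axis crosses a link. Hence $\nu_\pm$ do not change.

The translation $\tau$ exchanges the colours and reverses all arrows. The $SU(2)$ transport does not depend on the colouring, and all frames change by the same half-turn. Therefore, up to a gauge transformation by signs, $\tau$ takes $h(m,a,b)$ to $h(m,b,a)^\dagger$. It acts in the same way on the twisted operator, with the cylinder shifted. The determinant for the shifted cylinder thus satisfies

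$$\mathcal D_\tau(m,b,a)=\overline{\mathcal D(m,a,b)} .$$

Complex conjugation and the reflection $a\leftrightarrow b$ each reverse a winding number. So $\nu_+=\nu_-$, which is impossible since their sum is 1. The range of $t$ follows from (6).

We turn to v), again for the general operator (2). Let $\Sigma$ be finite, and let $\mathcal N(\lambda,\delta)$ be the number of singular values of $H(\lambda)$ not exceeding $\delta$. *If there are $\ell$ disjoint admissible cylinders of radius $R\ge3$, and $g>2\eta$ on $\partial\Delta$, then*

$$\int_\Delta\mathcal N(\lambda,2\eta)\,da\,db\ \ge\ \frac{\pi}{48}\,N\ell\,\eta^2 . \tag{21}$$

For the $SU(2)$ model the boundary condition holds whenever $R\ge8$, by (6).

Use (16) in each cylinder. The estimates (19) and (20) are unchanged, and the total flux is $2\pi\ell$. So the winding numbers of $\det H'$ and $\det H$ differ by $N\ell$. On $\partial\Delta$, all singular values of both operators exceed $\eta$.

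Let $K$ be either operator. Choose a smooth function $\chi$ that vanishes near 0, equals 1 on $[\eta^2,\infty)$, and has $|\chi'|\le2/\eta^2$. With $\xi(y)=\chi(y)/y$, the form

$$\omega={\rm Im}\,{\rm Tr}\big[\xi(K^\dagger K)\,K^\dagger\,dK\big]$$

is smooth on $\Delta$ and equals $d\arg\det K$ on $\partial\Delta$.

At a given point, take bases in which $K={\rm diag}(\sigma_k)$ with $\sigma_k\ge0$. Put $Y=\partial_aK$ and $Z=\partial_bK$; both have norm at most 2. Let $\xi_{kl}$ and $\chi_{kl}$ be the divided differences of $\xi$ and $\chi$ at $\sigma_k^2,\sigma_l^2$. Then

$$\partial_a\big[\xi(K^\dagger K)K^\dagger\big]_{kl}=\xi_{kl}\,\sigma_k\sigma_l\,Y_{kl}+\chi_{kl}\,\bar Y_{lk},$$

and similarly for $\partial_b$. The first term cancels in the antisymmetrization, which leaves

$$d\omega=2\sum_{k,l}\chi_{kl}\,{\rm Im}\big(\bar Y_{kl}Z_{kl}\big)\,da\wedge db .$$

Here $|\chi_{kl}|\le2/\eta^2$, and $\chi_{kl}=0$ unless $\sigma_k\le\eta$ or $\sigma_l\le\eta$. By the Cauchy–Schwarz inequality, each row or column contributes at most 4 to $\sum|Y_{kl}||Z_{kl}|$. Hence $|d\omega|\le32\,\eta^{-2}\mathcal N_K(\lambda,\eta)\,da\,db$. Applying Stokes' theorem to both operators gives

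$$\int_\Delta\big[\mathcal N_H(\lambda,\eta)+\mathcal N_{H'}(\lambda,\eta)\big]\,da\,db\ge\frac{\pi}{16}N\ell\,\eta^2 .$$

By (19) and the min-max principle, $\mathcal N_{H'}(\lambda,\eta)\le2\mathcal N_H(\lambda,2\eta)$. This proves (21).

The exact solution shows that the powers of $R$ in (13) and (21) cannot be improved. Our derivations also apply in a periodic box, as long as the cylinders are embedded in it. Take $L\times L$ cells of the flat wall, with $L$ even and with $w^L=-1$, so that $|q|\ge\pi/L$.

At the massless point, the map $(p,q,a,b)\mapsto(F,Q)$ has non-zero Jacobian. Indeed, to first order ${\rm Im}\,F$, ${\rm Im}\,Q$ and ${\rm Re}\,Q$ are non-zero multiples of $p$, $q$ and $a-b$. The derivative of ${\rm Re}\,F$ along $a=b$ is $f'(t_c)/D_1\ne0$. The smallest singular value of the Bloch matrix is therefore comparable to the distance from this point. By (9) and compactness, it is bounded below away from the point. With constants independent of $L$, it follows that

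$$\min_\Delta g\ge\frac cL,\qquad \int_\Delta\mathcal N(\lambda,\delta)\,da\,db\le CL^2\delta^4\quad(\delta\ge1/L).$$

The first inequality matches (13), where $R$ can be taken proportional to $L$. The second matches (21), where $\ell$ can be taken proportional to $L^2/R^2$.

For a general wall we have proved that the gap closes and that the light modes are at least as numerous as for a Dirac cone. The conical dispersion itself, and the uniqueness of the massless point, are established here only for the wall of [7]. Whether they hold for other walls is left open, as is the Yang–Baxter problem posed in [7] for interacting three-particle matrices.

## References

[1] A. M. Polyakov, *Gauge Fields and Strings*, Harwood (1987).

[2] E. Fradkin, M. Srednicki, L. Susskind, Phys. Rev. D 21 (1980) 2885.

[3] C. Itzykson, Nucl. Phys. B 210 (1982) 477.

[4] A. Kavalov, A. Sedrakyan, Nucl. Phys. B 285 (1987) 264.

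[5] J. Ambjørn, A. Sedrakyan, G. Thorleifsson, *The 3d Ising model represented as random surfaces*, hep-th/9212073.

[6] A. Sedrakyan, Nucl. Phys. B 554 (1999) 514, cond-mat/9806301.

[7] J. Ambjørn, Sh. Khachatryan, A. Sedrakyan, *3D Ising model on dual BCC lattice: the Sign-factor*, cond-mat/0111193.

[8] J. Ambjørn, Sh. Khachatryan, A. Sedrakyan, *An integrable model with a non-reducible three particle R-matrix*, cond-mat/0403513.

[9] C. Vafa, E. Witten, Commun. Math. Phys. 95 (1984) 257.

[10] C. Bär, *Dirac eigenvalues and the hyperspherical radius*, arXiv:2407.21704.

[11] R. Exel, T. Loring, Proc. Amer. Math. Soc. 106 (1989) 913.

[12] Y. Kubota, *The index theorem of lattice Wilson–Dirac operators via higher index theory*, arXiv:2009.03570.

[13] S. Aoki, H. Fukaya, M. Furuta, S. Matsuo, T. Onogi, S. Yamaguchi, *The index of lattice Dirac operators and K-theory*, arXiv:2407.17708.

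[14] C.-Y. Hou, C. Chamon, C. Mudry, Phys. Rev. Lett. 98 (2007) 186809.

[15] M. Kamfor, S. Dusuel, J. Vidal, K. P. Schmidt, J. Stat. Mech. (2010) P08010.

[16] P.-S. Hsin, A. Kapustin, R. Thorngren, *Berry phase in quantum field theory: diabolical points and boundary phenomena*, arXiv:2004.10758.

[17] D. Aasen, Z. Wang, M. B. Hastings, *Adiabatic paths of Hamiltonians, symmetries of topological order, and automorphism codes*, arXiv:2203.11137.

[18] D. Cimasoni, N. Reshetikhin, *Dimers on surface graphs and spin structures. I*, math-ph/0608070.
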